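\documentclass[12pt,twoside]{article}

\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A short proof of the optimal series expansion of the multiparameter
fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Malyarenko's series expansion of the multiparameter
fractional Brownian motion and of its rate optimality. The expansion comes from
one contour integral, and the rate from the mean value property of its terms.
\textbf{Keywords}: fractional Brownian motion; Bessel zeros; quadrature; optimal
approximation.
\end{abstract}

\section{Introduction}

Fix an integer $N\geq1$ and a number $H\in(0,1)$. A centred Gaussian field
$\xi(\mathbf{x})$, $\mathbf{x}\in\mathbb{R}^N$, is called a \emph{multiparameter
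fractional Brownian motion} if
\begin{equation}\label{cov}
\mathsf{E}\xi(\mathbf{x})\xi(\mathbf{y})=\frac12\bigl(\|\mathbf{x}\|^{2H}
+\|\mathbf{y}\|^{2H}-\|\mathbf{x}-\mathbf{y}\|^{2H}\bigr).
\end{equation}
We study it on the closed Euclidean unit ball $\mathcal{B}$.

For $N=1$, Dzhaparidze and van Zanten \cite{DvZ1} expanded $\xi$ in a series whose
frequencies are zeros of Bessel functions. Malyarenko \cite{Mal1} found the
corresponding series for every $N$, by means of Hankel transforms, discontinuous
Bessel integrals and Fourier--Bessel series. He later derived it again, with
convergence in mean square, from Volterra kernels and Meijer $G$-functions
\cite{Mal2}. Dzhaparidze, van Zanten and Zareba \cite{DvZZ} obtained expansions of
general isotropic fields with homogeneous increments from the theory of vibrating
strings. Our aim is to prove both theorems of \cite{Mal1} without these tools.

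We first fix the special functions. Write
\[
J_\nu(z)=\sum_{k=0}^\infty\frac{(-1)^k(z/2)^{2k+\nu}}{k!\,\Gamma(\nu+k+1)}
\]
for the \emph{Bessel function} of order $\nu$, and $j_{\nu,n}$ for its $n$th
positive zero. For $m\geq0$, put
\[
g_m(z)=2^{(N-2)/2}\Gamma(N/2)\frac{J_{m+(N-2)/2}(z)}{z^{(N-2)/2}}.
\]
Then $g_m(z)/z^m$ is an even entire function with real coefficients, and $g_m(0)$
equals the Kronecker symbol $\delta^0_m$.

Equip the unit sphere $S^{N-1}$ with its surface measure, of total mass
$\omega=2\pi^{N/2}/\Gamma(N/2)$. Let $S^l_m$, $m\geq0$, $1\leq l\leq h(m,N)$, be any
orthonormal basis of $L^2(S^{N-1})$ in which $S^l_m$ is a real \emph{spherical
harmonic} of degree $m$. Here
\begin{equation}\label{dim}
h(m,N)=\binom{m+N-1}{N-1}-\binom{m+N-3}{N-1},
\end{equation}
the second term being absent for $m<2$. The harmonics are related to $g_m$ by the
classical \emph{plane wave formula} \cite[Section~9.10]{AAR}: for $z\in\mathbb{C}$,
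\begin{equation}\label{wave}
g_m(z\|\mathbf{x}\|)S^l_m\left(\frac{\mathbf{x}}{\|\mathbf{x}\|}\right)
=\frac{1}{i^m\omega}\int_{S^{N-1}}e^{iz(\theta,\mathbf{x})}S^l_m(\theta)\,d\theta.
\end{equation}
At $\mathbf{x}=\mathbf{0}$, any unit vector may stand for
$\mathbf{x}/\|\mathbf{x}\|$. For $N=1$ we have $S^0=\{-1,1\}$ with counting measure,
$g_0=\cos$ and $g_1=\sin$, and \eqref{wave} is Euler's formula.

Let $I$ be the set of triples $\alpha=(m,n,l)$ with $m\geq0$, $n\geq1$ and
$1\leq l\leq h(m,N)$. Define $\lambda_{mn}=j_{|m-1|-H,n}$,
\begin{equation}\label{tau}
\tau_{mn}=\frac{2^{H+1}\sqrt{\pi^{(N-2)/2}\Gamma(H+N/2)\Gamma(H+1)\sin(\pi H)}}
{\Gamma(N/2)J_{|m-1|-H+1}(\lambda_{mn})\lambda_{mn}^{H+1}},
\end{equation}
and
\[
u_\alpha(\mathbf{x})=\tau_{mn}\bigl[g_m(\lambda_{mn}\|\mathbf{x}\|)-\delta^0_m\bigr]
S^l_m\left(\frac{\mathbf{x}}{\|\mathbf{x}\|}\right).
\]
Let $\xi_\alpha$, $\alpha\in I$, be independent standard normal random variables.

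\begin{theorem}[Malyarenko]\label{th1}
The series
\begin{equation}\label{series}
\xi(\mathbf{x})=\sum_{\alpha\in I}u_\alpha(\mathbf{x})\xi_\alpha
\end{equation}
converges almost surely in $C(\mathcal{B})$, for any fixed enumeration of $I$ and
also as an iterated sum over $m$, $n$, $l$. Its sum is a multiparameter fractional
Brownian motion on $\mathcal{B}$.
\end{theorem}

To measure the speed of convergence, put
\[
\|\eta\|_*=\Bigl(\mathsf{E}\sup_{\mathbf{x}\in\mathcal{B}}\eta^2(\mathbf{x})\Bigr)^{1/2},
\qquad
\eta_A=\sum_{\alpha\in A}u_\alpha\xi_\alpha\quad(A\subset I).
\]
The notation $a\preceq b$ means that $a\leq cb$ with $c$ depending only on $N$ and
$H$, and $a\approx b$ means that $a\preceq b\preceq a$. Consider all expansions
$\xi=\sum_{j\geq1}f_j\gamma_j$ with $f_j\in C(\mathcal{B})$ and independent standard
normal $\gamma_j$. The infimum of $\|\sum_{j\geq p}f_j\gamma_j\|_*$ over them is the
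\emph{approximation number} $l_p(\xi)$. By a theorem of Ayache and Linde
\cite[Theorem~1.1]{Aya},
\[
l_p(\xi)\approx p^{-H/N}(\log p)^{1/2},\qquad p\geq2.
\]
An expansion whose remainders have this order is called \emph{rate optimal}. As in
\cite{Mal1}, the result of Ayache and Linde serves only to identify the optimal rate.

\begin{theorem}[Malyarenko]\label{th2}
The expansion \eqref{series} is rate optimal. More precisely, if $M\geq1$ and all
triples in $A\subset I$ satisfy $m+n\geq M$, then
\begin{equation}\label{tail}
\|\eta_A\|_*\preceq M^{-H}(\log 2M)^{1/2}.
\end{equation}
If $\alpha_1,\alpha_2,\dots$ lists $I$ in order of nondecreasing $m+n$, then
\begin{equation}\label{rate}
\Bigl\|\sum_{j\geq p}u_{\alpha_j}\xi_{\alpha_j}\Bigr\|_*\preceq p^{-H/N}(\log p)^{1/2},
\qquad p\geq2.
\end{equation}
\end{theorem}

The main simplification concerns Theorem~\ref{th2}. The argument in \cite{Mal1}
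estimates $\tau_{mn}$, $g_m$, $S^l_m$ and their derivatives one by one. This is
delicate because the order of the Bessel functions is unbounded. For instance, the
relation $j_{\nu,n}J^2_{\nu+1}(j_{\nu,n})\approx1$ used there is not uniform in
$\nu$: for $n=1$ its left side is of order $\nu^{-1/3}$
\cite[9.5.14 and 9.5.18]{AS}. We need none of these estimates. Averaging over a small
ball damps every term of high frequency, but changes the field very little. Hence the
terms of high frequency must have a small total variance.

The ingredients have predecessors. Lemma~\ref{quad} is a case of the quadrature
formula of Frappier and Olivier \cite{FO} and Grozev and Rahman \cite{GR}. We prove
it in full, by the contour method behind the generalised Abel--Plana formula; see
Saharian \cite{Sah}. Sampling formulas have been used to expand processes on the line
in \cite{DvZ2,Dzh}. Lemma~\ref{chain} is the usual chaining argument of Kolmogorov
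and Dudley. The averaging in Lemma~\ref{var} adapts a classical way of bounding tails
of Fourier transforms, for which see Titchmarsh \cite[Theorem~85]{Tit} and, with
spherical means, Bray and Pinsky \cite{BP}.

Sections~\ref{s1} and~\ref{s2} contain the proofs of the two theorems.

\section{Proof of Theorem~\ref{th1}}\label{s1}

We use the following facts for a fixed noninteger order $\nu>-1$
\cite[Sections~3.12, 3.2, 3.61, 7.2, 15.21, 15.25]{Wat}. The nonzero zeros of $J_\nu$
are real and simple. At a positive zero $j$, the recurrence relation and the
Wronskian give
\begin{equation}\label{wronski}
J'_\nu(j)=-J_{\nu+1}(j),\qquad J'_\nu(j)J_{-\nu}(j)=\frac{2\sin\nu\pi}{\pi j}.
\end{equation}
The Hankel functions
\[
H^{(1)}_\nu=\frac{J_{-\nu}-e^{-\nu\pi i}J_\nu}{i\sin\nu\pi},\qquad
H^{(2)}_\nu=2J_\nu-H^{(1)}_\nu
\]
satisfy, as $z\to\infty$ in the closed first quadrant,
\begin{equation}\label{hankel}
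H^{(1),(2)}_\nu(z)=\sqrt{2/(\pi z)}\;e^{\pm i(z-\nu\pi/2-\pi/4)}\bigl(1+O(1/|z|)\bigr).
\end{equation}

\begin{lemma}\label{quad}
Let $k\geq0$ be an integer and $\nu=k-H$. Suppose that $f(z)/z^{k+1}$ is an even
entire function with real coefficients, and that $f(z)=O(e^{|\IM z|})$. Then
\[
\int_0^\infty\frac{f^2(\lambda)}{\lambda^{2H+1}}\,d\lambda
=\sum_{n=1}^\infty\frac{2f^2(j_{\nu,n})}{j_{\nu,n}^{2H+2}J^2_{\nu+1}(j_{\nu,n})}.
\]
\end{lemma}

\begin{proof}
Using principal branches, put
\[
G(z)=\frac{f^2(z)}{z^{2H+1}},\qquad
Q(z)=\frac{H^{(1)}_\nu(z)}{J_\nu(z)}
=\frac{1}{i\sin\nu\pi}\left(\frac{J_{-\nu}(z)}{J_\nu(z)}-e^{-\nu\pi i}\right).
\]
Both $z^{-2\nu-1}G(z)$ and $z^{2\nu}J_{-\nu}(z)/J_\nu(z)$ are even, regular at $0$,
and real on both coordinate axes. Let $L=(s+\nu/2+1/4)\pi$, where $s$ is a large
integer. Integrate $GQ$ anticlockwise around the square with vertices $0$, $L$,
$L+iL$, $iL$, avoiding $0$ and the points $j_{\nu,n}$ by small arcs inside the
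square. By Cauchy's theorem the integral vanishes. We compute its real part as the
arcs shrink.

\emph{The origin.} Here $GQ=O(|z|^{2\nu+1}+|z|)$. Since $\nu>-1$, the arc contributes
nothing in the limit.

\emph{The left side.} Here $G\in ie^{\nu\pi i}\mathbb{R}$ and
$Q\in ie^{-\nu\pi i}\mathbb{R}$. So $GQ\,dz$ is purely imaginary and contributes
nothing.

\emph{The bottom side.} Here $G$ is real and $\RE Q=1$, so the segments contribute
$\int_0^LG(\lambda)\,d\lambda$. By \eqref{wronski}, the residue of $Q$ at
$j=j_{\nu,n}$ is $2/(\pi ijJ^2_{\nu+1}(j))$. The clockwise semicircle above $j$
therefore contributes $-2G(j)/(jJ^2_{\nu+1}(j))$.

\emph{The right and top sides.} By \eqref{hankel},
\[
\frac{2}{Q(z)}=1+\frac{H^{(2)}_\nu(z)}{H^{(1)}_\nu(z)}
=1+e^{-2i(z-L)}\bigl(1+O(1/L)\bigr).
\]
The exponential has modulus $e^{2\IM z}$. It is positive on the right side and large
on the top side. In both cases $Q=O(e^{-2\IM z})$, so $GQ=O(L^{-2H-1})$.

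Adding the contributions, we get
\[
\int_0^LG(\lambda)\,d\lambda
-\sum_{j_{\nu,n}<L}\frac{2G(j_{\nu,n})}{j_{\nu,n}J^2_{\nu+1}(j_{\nu,n})}=O(L^{-2H}).
\]
Since $G\geq0$ on $(0,\infty)$, it remains to let $s\to\infty$.
\end{proof}

\begin{lemma}\label{incr}
For all $\mathbf{x},\mathbf{y}\in\mathcal{B}$,
\begin{equation}\label{iso}
\sum_{\alpha\in I}[u_\alpha(\mathbf{x})-u_\alpha(\mathbf{y})]^2
=\|\mathbf{x}-\mathbf{y}\|^{2H}.
\end{equation}
\end{lemma}

\begin{proof}
Rotation and scaling show that, for a finite constant $D>0$,
\begin{equation}\label{spectral}
D\|\mathbf{z}\|^{2H}=\int_{\mathbb{R}^N}
\frac{2-2\cos(\mathbf{p},\mathbf{z})}{\|\mathbf{p}\|^{N+2H}}\,d\mathbf{p},
\qquad\mathbf{z}\in\mathbb{R}^N.
\end{equation}
To find $D$, integrate both sides against the Gaussian density
$(4\pi)^{-N/2}e^{-\|\mathbf{z}\|^2/4}$:
\[
D\,\frac{4^H\Gamma(H+N/2)}{\Gamma(N/2)}
=2\omega\int_0^\infty\frac{1-e^{-\lambda^2}}{\lambda^{2H+1}}\,d\lambda
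=\frac{\omega\Gamma(1-H)}{H}=\frac{\pi\omega}{\Gamma(H+1)\sin(\pi H)}.
\]
Thus \eqref{tau} says that
\[
\tau^2_{mn}=\frac{\omega^2}{D}\cdot
\frac{2}{\lambda_{mn}^{2H+2}J^2_{|m-1|-H+1}(\lambda_{mn})}.
\]

Now define
\[
f^l_m(z)=\frac{1}{i^m\omega}\int_{S^{N-1}}
\bigl[e^{iz(\theta,\mathbf{x})}-e^{iz(\theta,\mathbf{y})}\bigr]S^l_m(\theta)\,d\theta.
\]
Since $\mathbf{x},\mathbf{y}\in\mathcal{B}$, we have $f^l_m(z)=O(e^{|\IM z|})$. By
\eqref{wave}, $f^l_m(z)/z^m$ is even and entire, with real coefficients. For $m=0$ we
may divide by $z^2$ as well, because $f^1_0(0)=0$. Hence Lemma~\ref{quad} applies to
$f^l_m$ with $k=|m-1|$.

Write \eqref{spectral} for $\mathbf{z}=\mathbf{x}-\mathbf{y}$ in polar coordinates.
Parseval's identity on the sphere, Tonelli's theorem and Lemma~\ref{quad} give
\begin{align*}
\|\mathbf{x}-\mathbf{y}\|^{2H}
&=\frac1D\int_0^\infty\int_{S^{N-1}}
\bigl|e^{i\lambda(\theta,\mathbf{x})}-e^{i\lambda(\theta,\mathbf{y})}\bigr|^2
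\,d\theta\,\frac{d\lambda}{\lambda^{2H+1}}\\
&=\frac{\omega^2}{D}\sum_{m,l}\int_0^\infty
\frac{[f^l_m(\lambda)]^2}{\lambda^{2H+1}}\,d\lambda
=\sum_{m,n,l}[\tau_{mn}f^l_m(\lambda_{mn})]^2.
\end{align*}
Finally, $\tau_{mn}f^l_m(\lambda_{mn})=u_\alpha(\mathbf{x})-u_\alpha(\mathbf{y})$ by
\eqref{wave}.
\end{proof}

The next lemma turns a bound on the variance into a bound on the supremum.

\begin{lemma}\label{chain}
Let $A\subset I$ be finite, $0<\varepsilon\leq1$ and $K\geq1$. If
$\sum_{\alpha\in A}u^2_\alpha\leq K^2\varepsilon^{2H}$ on $\mathcal{B}$, then
$\|\eta_A\|_*\preceq K\varepsilon^H(\log(2/\varepsilon))^{1/2}$.
\end{lemma}

\begin{proof}
If $\gamma_1,\dots,\gamma_P$ are centred normal variables with variances at most
$\sigma^2$, then $\mathsf{E}\exp(\gamma_j^2/(4\sigma^2))\leq\sqrt2$. So Jensen's
inequality gives $\mathsf{E}\max_j\gamma_j^2\leq4\sigma^2\log(\sqrt2P)$.

For $k\geq0$, choose a $2^{-k}\varepsilon$-net in $\mathcal{B}$ with at most
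$(3\cdot2^k/\varepsilon)^N$ points, and let $\mathbf{x}_k$ be a point of this net
nearest to $\mathbf{x}$. As $\eta_A$ is continuous,
\[
\eta_A(\mathbf{x})=\eta_A(\mathbf{x}_0)
+\sum_{k=1}^\infty[\eta_A(\mathbf{x}_k)-\eta_A(\mathbf{x}_{k-1})].
\]
When $\mathbf{x}$ runs over $\mathcal{B}$, the term with index $k\geq0$ runs over at
most $(3\cdot2^k/\varepsilon)^{2N}$ centred normal variables. Their standard
deviations are at most $K(3\cdot2^{-k}\varepsilon)^H$, by the hypothesis for $k=0$
and by \eqref{iso} for $k\geq1$. Therefore
\[
\|\eta_A\|_*\preceq K\varepsilon^H\sum_{k=0}^\infty2^{-kH}
\bigl(k+\log(2/\varepsilon)\bigr)^{1/2}
\preceq K\varepsilon^H(\log(2/\varepsilon))^{1/2}.\qedhere
\]
\end{proof}

We can now prove Theorem~\ref{th1}. Since $u_\alpha(\mathbf{0})=0$, identity
\eqref{iso} gives $\sum_\alpha u^2_\alpha(\mathbf{x})=\|\mathbf{x}\|^{2H}$, and by
Dini's theorem this series converges uniformly on $\mathcal{B}$. By
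Lemma~\ref{chain}, the partial sums of \eqref{series}, or of any subseries, form a
Cauchy sequence for $\|\cdot\|_*$ in any enumeration. The limit does not depend on
the enumeration, and Lemma~\ref{chain} extends to infinite $A$ by passing to the
limit.

A series of independent random elements of a separable Banach space that converges in
probability also converges almost surely (It\^o and Nisio \cite{IN}). This applies to
\eqref{series} in any enumeration. It also applies to the subseries with fixed $m$,
and then to the series of their sums. Finally, polarisation of \eqref{iso} shows that
$\sum_\alpha u_\alpha(\mathbf{x})u_\alpha(\mathbf{y})$ equals the right side of
\eqref{cov}. So the sum is a centred Gaussian field with the required covariance, and
Theorem~\ref{th1} is proved.

No separate argument was needed for $N=1$. In that case only $m=0$ and $m=1$ occur,
and \eqref{series} is the sine and cosine series of \cite{DvZ1}.

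\section{Proof of Theorem~\ref{th2}}\label{s2}

We need only a crude lower bound on the frequencies: for some $a=a(H)>0$,
\begin{equation}\label{zeros}
\lambda_{mn}\geq a(m+n).
\end{equation}
It follows from three standard facts \cite[Sections~15.22, 15.53, 15.3]{Wat}:
$j_{\nu,n}<j_{\nu+1,n}$ for $\nu>-1$; $j_{-H,n}/n\to\pi$; and $j_{\nu,1}>\nu$ for
$\nu>0$. The first two give $n\preceq j_{-H,n}\leq\lambda_{mn}$, and the third gives
$m\leq\lambda_{mn}+2$. Hence $m+n\leq\lambda_{mn}+3n\preceq\lambda_{mn}$.

\begin{lemma}\label{var}
If $M\geq1$ and all triples in $A\subset I$ satisfy $m+n\geq M$, then
\[
\sum_{\alpha\in A}u^2_\alpha(\mathbf{x})\preceq M^{-2H},\qquad\mathbf{x}\in\mathcal{B}.
\]
\end{lemma}

\begin{proof}
Put $\varepsilon=1/M$ and
\[
v_\alpha(\mathbf{x})=\frac{\tau_{mn}}{i^m\omega}\int_{S^{N-1}}
e^{i\lambda_{mn}(\theta,\mathbf{x})}S^l_m(\theta)\,d\theta.
\]
By \eqref{wave}, $v_\alpha$ is real and $u_\alpha=v_\alpha-v_\alpha(\mathbf{0})$. In
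particular, \eqref{iso} holds with $v_\alpha$ in place of $u_\alpha$.

Let $\zeta$ be uniformly distributed in $\mathcal{B}$. The function
$\varphi(t)=\mathsf{E}e^{it(\theta,\zeta)}=\mathsf{E}\cos(t\zeta_1)$ does not depend
on the unit vector $\theta$. Averaging under the integral sign gives the mean value
property
\[
\mathsf{E}v_\alpha(\mathbf{y}+\varepsilon\zeta)
=\varphi(\varepsilon\lambda_{mn})v_\alpha(\mathbf{y}).
\]
The function $\varphi$ is continuous, is less than $1$ for $t>0$, and tends to $0$ at
infinity by the Riemann--Lebesgue lemma. Hence $b=\inf_{t\geq a}(1-\varphi(t))>0$.
For $\alpha\in A$ we have $\varepsilon\lambda_{mn}\geq a$ by \eqref{zeros}, so
\[
b\,|v_\alpha(\mathbf{y})|\leq
\bigl|\mathsf{E}[v_\alpha(\mathbf{y})-v_\alpha(\mathbf{y}+\varepsilon\zeta)]\bigr|.
\]
If $\|\mathbf{y}\|\leq1-\varepsilon$, then
$\mathbf{y}+\varepsilon\zeta\in\mathcal{B}$, and Jensen's inequality and \eqref{iso}
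yield
\begin{equation}\label{inner}
b^2\sum_{\alpha\in A}v^2_\alpha(\mathbf{y})
\leq\mathsf{E}\sum_{\alpha\in I}
[v_\alpha(\mathbf{y})-v_\alpha(\mathbf{y}+\varepsilon\zeta)]^2
=\mathsf{E}\|\varepsilon\zeta\|^{2H}\leq\varepsilon^{2H}.
\end{equation}
For an arbitrary $\mathbf{x}\in\mathcal{B}$, take
$\mathbf{y}=(1-\varepsilon)\mathbf{x}$ and write
\[
u_\alpha(\mathbf{x})=[v_\alpha(\mathbf{x})-v_\alpha(\mathbf{y})]
+v_\alpha(\mathbf{y})-v_\alpha(\mathbf{0}).
\]
By \eqref{iso} and \eqref{inner}, the three terms have norms in $\ell^2(A)$ at most
$\varepsilon^H$, $\varepsilon^H/b$ and $\varepsilon^H/b$. The triangle inequality
completes the proof.
\end{proof}

Lemma~\ref{var} and Lemma~\ref{chain} with $\varepsilon=1/M$ give \eqref{tail}.

It remains to count terms. The sum of \eqref{dim} over $m\leq M$ telescopes and is
$\preceq M^{N-1}$, so the number of triples with $m+n\leq M$ is $\preceq M^N$. Let
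$M$ be the value of $m+n$ for $\alpha_p$. Then $p\preceq M^N$. Also $M\leq p$,
because the triples $(0,n,1)$ with $n<M$ precede $\alpha_p$. Every $\alpha_j$ with
$j\geq p$ has $m+n\geq M$, so by \eqref{tail}
\[
\Bigl\|\sum_{j\geq p}u_{\alpha_j}\xi_{\alpha_j}\Bigr\|_*
\preceq M^{-H}(\log2M)^{1/2}\preceq p^{-H/N}(\log p)^{1/2}.
\]
This is \eqref{rate}, and Theorem~\ref{th2} is proved.

The truncation chosen in \cite{Mal1} is covered as well. It discards the triples with
$(m+1)(m/2+n)^{2H+1}>q$, all of which satisfy $m+n\geq q^{1/(2H+2)}$. For $q\geq2$,
inequality \eqref{tail} therefore bounds its remainder by a constant times
$q^{-H/(2H+2)}(\log q)^{1/2}$, which is the estimate stated there.

\end{document}
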